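# Quasi 1d Bose Gas in a Harmonic Trap: Loss of Off-Diagonal Order and Exact Size of the Quantum Fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Gaussian expansion predicts that zero point phase fluctuations reduce the off-diagonal order of a trapped 1d Bose gas by a factor $e^{-\Gamma}$. We prove, for the exact many-body ground state and at every finite coupling, that the order in the bulk is at most $Ce^{-c\Gamma}$. The condensate therefore disappears when $\Gamma\to\infty$. At weak coupling we obtain the exact size of the phase fluctuations, and an upper bound on the condensate fraction that coincides with the Luttinger liquid prediction. These results follow from the convexity of the ground state and an exact balance of forces.

---

A sufficiently elongated trap freezes the transverse motion of a cold Bose gas. What remains is the Lieb-Liniger gas [1] in a harmonic well. Ho and Ma [2] asked whether quantum fluctuations destroy its condensate. Expanding about mean field theory, they found that the density matrix keeps the Penrose-Onsager form, reduced by a constant factor $e^{-\gamma_1}$. Here $\gamma_1\propto R^{-1}\ln R$ and $R$ is the size of the cloud. Later hydrodynamic work [3-5], in the spirit of Haldane [6], replaced this constant by a function of position.

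These calculations assume a harmonic theory of phonons, and rigorous results are confined to the two ends of the coupling range. Lieb, Seiringer and Yngvason [7] proved condensation in the ideal gas and Gross-Pitaevskii regions, and left the Thomas-Fermi region open. For impenetrable bosons, determinant formulas give an occupation of order $\sqrt N$ [8]. For a homogeneous gas, the uncertainty principle excludes condensation if a finite density response is assumed [9]. We know of no earlier proof that the condensate of the trapped gas is ever destroyed at finite coupling. The missing ingredient has been an upper bound on the density response at short wavelengths, without the Bethe ansatz. We supply that bound.

In oscillator units,
$$H=\sum_{j=1}^N\left(-\tfrac12\partial_j^2+\tfrac12x_j^2\right)+g\sum_{i<j}\delta(x_i-x_j),\qquad g>0 .$$
Let $\Psi>0$ be the normalized ground state, $W(z,z')=N\int\Psi(z,X)\Psi(z',X)\,dX$ its density matrix, and $N_0$ the largest eigenvalue of $W$. Put
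$$R=\left(\frac{3gN}{2}\right)^{1/3},\quad \rho_{TF}(z)=\frac{(R^2-z^2)_+}{2g},\quad \gamma=\frac{g}{\rho_{TF}(0)},\quad \Gamma=\frac{\sqrt\gamma}{\pi}\ln R .$$
The number $\Gamma$ is exactly the $\gamma_1$ of Ref. [2]. Throughout, $R\to\infty$ with $\gamma$ bounded. We prove the following.

**(I)** For each $\delta>0$ there is an interval $\mathcal B$, containing on average all but $\delta N$ particles, such that for large $R$
$$\|1_{\mathcal B}W1_{\mathcal B}\|\le CNe^{-c\Gamma}.$$
The positive constants $C,c$ depend only on $\delta$ and the bound on $\gamma$. Hence $N_0/N\to0$ whenever $\sqrt\gamma\ln R\to\infty$. At any fixed $\gamma$, the bulk occupation is at most $CN^{1-c'}$ with $c'>0$.

**(II)** Suppose $\Gamma\to s\in(0,\infty)$. Let $\phi_s(x)^2=\frac34(1-x^2)e^{-s/\sqrt{1-x^2}}$ for $|x|<1$, and $\phi_s=0$ otherwise. Every weak $L^2$ limit of $(R/N)W(Rx,Ry)$ is at most $\phi_s(x)\phi_s(y)$, and
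$$\limsup \frac{N_0}{N}\le\frac34\int_{-1}^1(1-x^2)\,e^{-s/\sqrt{1-x^2}}\,dx<e^{-s}.$$

**(III)** Statement **(II)** rests on exact fluctuation formulas. Suppose $\gamma\to0$ and $\ln N=O(\ln R)$; this includes fixed $g$. Fix $|x|<1$ and a small $\epsilon>0$, and set
$$\rho=\rho_{TF}(Rx),\quad v=\sqrt{g\rho},\quad \ell_1=R^{-1+\epsilon},\quad \ell_2=R^{1-\epsilon},\quad \Lambda=\ln(\ell_2/\ell_1).$$
Let $0\le\eta\le1$ be smooth, supported in $[\ell_1,\ell_2]$ and equal to 1 on $[2\ell_1,\ell_2/2]$, with $|\eta^{(m)}(r)|\le C_mr^{-m}$. Let $f(r)=\int_r^\infty\eta(r')\,dr'/r'$. Define
$$\theta_x=\frac1{2\rho}\int\eta(|z|)\,{\rm sgn}(z)\,j(Rx+z)\,dz,\qquad L_x=\sum_kf\!\left(\frac{|k-k_x|}{\rho}\right)d_k .$$
Here $j$ is the current operator, $d_k$ is the $k$-th gap between the ordered particles, and $k_x$ is the label whose mean position is closest to $Rx$. Up to sign, $\theta_x$ is the local phase measured from its average at distance $\ell_2$. Then
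$$\langle\theta_x^2\rangle=(1-\epsilon+o(1))\frac{\Gamma}{\sqrt{1-x^2}},\qquad {\rm Var}\,L_x=(1+o(1))\frac{\pi\Lambda}{2\rho v}.$$
For $x\ne y$, the standardized $L_x$ and $L_y$ converge to independent Gaussians.

Statements **(I)** and **(II)** are upper bounds. Hydrodynamics [4,5] predicts equality in **(II)**, and we do not prove the reverse inequality.

We give the proofs first and turn to atomic gases at the end. Statement **(I)** is trivial if $\Gamma\le1$, so we may always assume $\ln N=O(\ln R)$. Note that $gN=2R^3/3$, $g\le CR$ and $N\ge cR^2$. An event is *overwhelming* if it fails with probability $O(R^{-m})$ for every $m$.

*Convexity of the ground state:* We identify symmetric functions with functions on the chamber $x_1\le\dots\le x_N$, where $d_k=x_{k+1}-x_k$. For **(I)** we need the perturbed Hamiltonian $H_q=H-q\cdot d$, with $q_0=q_N=0$. In the chamber, $q\cdot d=w\cdot X$ with $w_j=q_{j-1}-q_j$. We assume
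$$|w_{k+1}-w_k|\le g/2. \tag{1}$$
Write the ground state of $H_q$ as $e^{-V}$. Brackets and norms refer to the measure $e^{-2V}dX$. A bar denotes a mean, and $\delta F=F-\bar F$. Define
$$\mathcal L=-\tfrac12\Delta+\nabla V\cdot\nabla,\qquad U=V+\tfrac g2\sum_{i<j}|x_i-x_j|,\qquad M={\rm Hess}\,U .$$
The operator $\mathcal L$ is unitarily equivalent to $H_q$ minus its ground state energy. Also $\nabla V=\nabla U-g\nu$, where $\nu_j=\frac12\sum_i{\rm sgn}(x_j-x_i)$.

We first settle regularity. Multiply a symmetric eigenfunction by $e^{-\frac g2\sum_{i<j}|x_i-x_j|}$. The result $\Phi$ solves an equation in which $\frac12\Delta\Phi+g\nu\cdot\nabla\Phi$ equals $\Phi$ times a locally Lipschitz function. Hence $\Phi\in C^{1,\alpha}$. By symmetry, $(\partial_i-\partial_j)\Phi$ vanishes where ${\rm sgn}(x_i-x_j)$ jumps, so $\nu\cdot\nabla\Phi\in C^\alpha$ and $\Phi\in C^{2,\alpha}$. Repeating the argument gives $\Phi\in W^{3,p}_{\rm loc}$ for all finite $p$.

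Thus $M$ is continuous on $\mathbb R^N$, and it equals ${\rm Hess}\,V$ in the chamber. Separation of the center of mass gives $M{\bf 1}={\bf 1}$. Differentiating the Schrödinger equation gives
$$\mathcal L\nabla U=X-w, \tag{2}$$
where $w$ is assigned to particles by rank. Differentiate once more, and put $c_{ij}=-M_{ij}$. For $i\neq j$,
$$(\mathcal L+M_{ii}+M_{jj})c_{ij}=\sum_{l\ne i,j}c_{il}c_{lj}+\beta_{ij}\,\delta(x_i-x_j), \tag{3}$$
with $\beta_{ij}=g(M_{ii}+c_{ij})-(w_{k+1}-w_k)$. Here $k,k+1$ are the ranks of the touching pair. The other delta functions drop out because $M_{ij}=M_{il}$ on $x_j=x_l$. The diagonal entries follow from $M{\bf 1}={\bf 1}$, so that
$$\mathcal LM+M^2=1+\sum_{i<j}\beta_{ij}\,\delta(x_i-x_j)(e_i-e_j)(e_i-e_j)^T. \tag{4}$$

We claim that $c_{ij}\ge0$ everywhere. This needs proof, since ground states with Robin conditions on convex domains need not be log-concave [10]. We use two standard facts.

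(a) If $u\in L^2\cap H^1_{\rm loc}$ and $(\mathcal L+B)u\ge0$ weakly for a constant $B>0$, then $u\ge0$. To see this, test against $u_-$ times the square of a large cutoff.

(b) If $\nabla V-X$ is bounded and $u$ is a bounded solution of $(\mathcal L+1)u=F$, then $\|\nabla u\|_\infty\le C\|F\|_\infty$. Indeed, the gradient of the Ornstein-Uhlenbeck resolvent at $B$ has norm $O(B^{-1/2})$ on $L^\infty$. For large $B$ the bounded part of the drift is summed in a Neumann series, and (a) gives uniqueness.

Replace $(g,q)$ by $(tg,tq)$ with $0\le t\le1$. By eq. (2), $Y_t=\nabla U_t-X$ solves $(\mathcal L_t+1)Y_t=t(g\nu-w)$. By (a) and (b), $Y_t$ and $M_t$ are bounded uniformly in $t$. The constants in this argument may depend on $N,g,q$.

Let $m=-\inf c_{ij}$, the infimum being over all pairs and configurations. Suppose $0<m\le1/2N$. Since $M_{ii}=1+\sum_{l\neq i}c_{il}$, eq. (1) gives $\beta_{ij}\ge0$. Then eq. (3) gives
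$$(\mathcal L+M_{ii}+M_{jj})(c_{ij}+m)\ge 2m+2mc_{ij}+\sum_{l\ne i,j}\left[(c_{il}+m)(c_{lj}+m)-m^2\right]\ge m .$$
By (a), $c_{ij}+m\ge m/B$ for a large constant $B$. This contradicts the definition of $m$. So $m$ never lies in $(0,1/2N]$.

Now suppose the claim holds at $t'$. Subtracting the equations for $Y$ gives
$$(\mathcal L_t+M_{t'})(Y_t-Y_{t'})=O(|t-t'|).$$
For large $B$, the matrix $B-M_{t'}$ has nonnegative entries and row sums $B-1$. So (a) gives $\|Y_t-Y_{t'}\|_\infty\le C|t-t'|$, and (b) gives the same bound for $M_t-M_{t'}$. The claim therefore holds for $t$ within a fixed distance of $t'$. It holds at $t=0$, where $M=1$, and hence at $t=1$.

Consequently
$$1\le M\le2\,{\rm diag}\,M, \tag{5}$$
and the law of the ordered positions is uniformly log-concave. For a constant vector $\lambda$ this implies [11]
$${\rm Var}(\lambda\cdot X)\le|\lambda|^2/2,\qquad {\rm Prob}(|\delta x_j|>t)\le2e^{-t^2}. \tag{6}$$
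Every linear function of $X$ is log-concave. A log-concave variable deviates by $t$ standard deviations with probability at most $e^{1-t}$. If it is nonnegative, its variance is at most its squared mean [12].

*Force balance and static response:* Call a vector field $\zeta$ on the chamber *tangent* if $\zeta_k=\zeta_{k+1}$ on $d_k=0$. Such a field extends across the walls by permutation, without a jump. Testing eq. (2) against it gives
$$\langle(X-w)\cdot\zeta\rangle=\tfrac12\langle{\rm tr}\,M\,\partial\zeta\rangle,\qquad(\partial\zeta)_{il}=\partial_l\zeta_i. \tag{7}$$

Let $\mathcal K=\mathcal L+M$ be the Helffer-Sjöstrand operator [13]. For symmetric $\psi$ we have $\nabla\mathcal L\psi=\mathcal K\nabla\psi$, because the contact terms multiply $(\partial_i-\partial_j)\psi=0$. For $u=\nabla\psi$, with $S=\partial u$,
$$\|\mathcal Ku\|^2=\|u\|^2+\|\mathcal Lu\|^2+\langle{\rm tr}\,S^TMS\rangle. \tag{8}$$
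To prove this, integrate by parts:
$$2\langle\mathcal Lu\cdot Mu\rangle=\langle{\rm tr}\,S^TMS\rangle+\langle u\cdot(\mathcal LM)u\rangle .$$
Then insert eq. (4), whose contact terms vanish because $u$ is tangent. The computation is valid for $u\in C^1\cap H^2$ of compact support. Since $M$ and $\nabla V-X$ are bounded, radial cutoffs extend it to gradients of eigenfunctions of $\mathcal L$ and to the bounded fields used below.

The static response of a symmetric function $F$ is $\chi(F)=2\langle\delta F\,\mathcal L^{-1}\delta F\rangle$. Expansion in eigenfunctions gives
$$\chi(F)^{1/2}=\sup_u\frac{\langle\nabla F\cdot u\rangle}{\|\mathcal Ku\|}\le\|\nabla F\|,\qquad|{\rm Cov}(F,F')|\le\tfrac12\|\nabla F\|\,\chi(F')^{1/2}. \tag{9}$$
The supremum runs over gradients of finite sums of symmetric eigenfunctions.

The key step is to use eq. (7) with a field built from $u$. Let $h_k$ be the indicator vector of $\{j>k\}$ minus its average, so that $h_0=h_N=0$. Put
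$$P_k=(X-w)\cdot h_k,\qquad G_{kl}=\langle h_k\cdot Mh_l\rangle .$$
Thus $P_k$ is the pressure on the $k$-th gap. Given numbers $f_k$, set $\sigma_k=f_k/\bar P_k$ and
$$Tu=\sum_k\sigma_k(u_{k+1}-u_k)\,h_k .$$
The field $Tu$ is tangent, and $\nabla(f\cdot d)\cdot u=(X-w)\cdot Tu-\delta X\cdot Tu$.

By eq. (7), the first term has mean $\frac12\langle{\rm tr}\,MTS\rangle$. Since $S$ is symmetric and $M\ge0$, the Schwarz inequality and eq. (8) bound this by $\frac12\langle{\rm tr}\,T^TMT\rangle^{1/2}\|\mathcal Ku\|$. The second term is bounded by eq. (6) and $\|u\|\le\|\mathcal Ku\|$. Hence
$$\chi(f\cdot d)^{1/2}\le\tfrac12\langle{\rm tr}\,T^TMT\rangle^{1/2}+\left(\tfrac12{\rm tr}\,T^TT\right)^{1/2}. \tag{10}$$
Now $Te_l=\sigma_{l-1}h_{l-1}-\sigma_lh_l$. Also, eq. (7) with $\zeta=d_kh_k$ reads $2\langle P_kd_k\rangle=2G_{kk}-G_{k,k+1}-G_{k,k-1}$. Therefore
$$\langle{\rm tr}\,T^TMT\rangle=2\sum_k\sigma_k^2\langle P_kd_k\rangle+\sum_k(\sigma_{k+1}-\sigma_k)^2G_{k,k+1}, \tag{11}$$
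while ${\rm tr}\,T^TT\le2\sum\sigma_k^2+N\sum(\sigma_{k+1}-\sigma_k)^2$. Eqs. (10) and (11) hold for every $N$ and $g$.

*Local equation of state:* Until further notice $q=0$. Let $\rho(z)$ be the exact density, and define
$$\kappa(z)=\Big\langle\sum_j\delta(z-x_j)(\partial_jV)^2\Big\rangle,\quad \iota(z)=\frac g2\Big\langle\sum_{i\ne j}\delta(z-x_i)\delta(z-x_j)\Big\rangle,\quad p(z)=\int_z^\infty z'\rho(z')\,dz' .$$
A product trial state of width $R$ gives $\langle|X|^2\rangle\le CNR^2$, so $0\le p\le CNR$. Use eq. (7) with $\zeta_j=\int^{x_j}a$, and then integrate by parts. This gives
$$\Big\langle\sum_ja(x_j)M_{jj}\Big\rangle=2\int a\,p,\qquad p=\kappa+\iota-\tfrac14\rho''. \tag{12}$$

Fix $0<\alpha<1$ and let $\ell=R^{-1+\alpha}$. Let $[\cdot]$ denote the average with weight $a(z)=\ell^{-1}b((z-z_0)/\ell)^2$, where $b$ is a fixed smooth bump with $\int b^2=1$. We show that, uniformly in $z_0$,
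$$[\rho]\le CN/R,\qquad[\kappa]\le CNR, \tag{13}$$
$$\tfrac g2[\rho]^2+\tfrac12[\kappa]\le[p]+o(NR)\qquad\text{if }\gamma\to0, \tag{14}$$
$$4[p]^2\le[\rho]\left(2g[p][\rho]+o(NR^3)\right)\qquad\text{if }|z_0|\le CR. \tag{15}$$

Consider a cell of length $\lambda$ containing $n$ points $x_j$. Any function $\psi$ on the cell obeys $\|\psi\|_2\le\sqrt\lambda\,|\psi(x_j)|+\lambda\|\psi'\|_2$. Averaging over $j$ and using the Schwarz inequality,
$$\int\psi^2\le\left(\frac{2\lambda}{gn}+2\lambda^2\right)\left(\frac g2\sum_j\psi(x_j)^2+\frac12\int\psi'^2\right).$$
Apply this to $\Psi$ in each variable and use Jensen's inequality. With $n=(\int_{\rm cell}\rho-1)_+$,
$$\int_{\rm cell}\left(\tfrac12\kappa+\iota\right)\ge\frac{gn^2}{2\lambda(1+g\lambda n)} .$$
The right side is convex, so the inequality may be averaged over the position of the cell with weight $a$. Let $\rho^*=\sup_{z_0}[\rho]$. Take $\lambda=1/R$ and use eq. (12). If $\rho^*$ exceeds a large multiple of $N/R$, the result is $c\rho^*R^2\le CNR+C\rho^*/\ell^2$. This proves eq. (13). Taking $\lambda=\gamma^{1/4}/R$ proves eq. (14).

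For eq. (15), use eq. (7) with
$$\zeta_j=a(x_j)\,\partial_jV+g\sum_{i<j}a(x_i)+\tfrac g2a(x_j).$$
This field is tangent because $(\partial_{k+1}-\partial_k)V=-g$ on $d_k=0$. Put $Z^2=\langle\sum a(x_j)M_{jj}^2\rangle$. Since $0\le\sum_{j>i}c_{ij}\le M_{ii}$, we get
$$\tfrac12Z^2\le g\Big\langle\sum_ia(x_i)\Big(\sum_{j>i}x_j+\frac{x_i}2\Big)\Big\rangle+\tfrac12\int(za)'\rho+\tfrac12\Big\langle\sum_j|a'(x_j)|\left(|\partial_jV|+\tfrac g2\right)M_{jj}\Big\rangle .$$
By eq. (6), it is overwhelming that $|\delta x_j|\le\ln R$ for all $j$. On this event, by eq. (13), the inner sum in the first term is $[p]+O(N\ln R)$. The second term is $O(N/\ell)$. The third is at most $CZ(NR)^{1/2}/\ell$. Hence $Z^2\le2g[p][\rho]+o(NR^3)$. Finally, $4[p]^2\le[\rho]Z^2$ by eq. (12), which proves eq. (15).

Call the labels $\delta N\le k\le(1-\delta)N$, and the interval between their extreme mean positions, the *bulk*. There $|\bar x_k|\le CR$. Eqs. (6) and (13) give $\bar x_j-\bar x_i\ge c(j-i)R/N-C\ln R$, so in the bulk
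$$\bar P_k=\frac1N\sum_{i\le k<j}(\bar x_j-\bar x_i)\ge cNR .$$
Also $p=\bar P_k+O(N\ln R)$ on $[\bar x_k,\bar x_{k+1}]$. Eq. (15) then gives $[\rho]\ge cN/R$ in the bulk.

If $\gamma\to0$, eqs. (14) and (15) give $[\rho]=\sqrt{2[p]/g}+o(N/R)$ and $[\kappa]=o(NR)$. Any limit $\hat p(x)$ of $p(Rx)/NR$ therefore solves $\hat p'=-x\sqrt{3\hat p}$. No mass escapes, since $\langle|X|^2\rangle\le CNR^2$. This forces $\sqrt{3\hat p}=\frac34(1-x^2)_+$. So for $\gamma\to0$ and $|z_0|\le CR$,
$$[\rho]=\rho_{TF}+o(N/R),\qquad p=\tfrac g2\rho_{TF}^2+o(NR),\qquad[\kappa]=o(NR). \tag{16}$$

We can now simplify eq. (10) for $f$ supported in the bulk. We have $|{\rm Cov}(P_k,d_k)|\le\sqrt N\,\bar d_k$ and $|\bar P_{k+1}-\bar P_k|\le CR$. Eqs. (5) and (7) give $G_{kk}\le2\langle{\rm tr}\,M\rangle\le CNR^2$. Hence
$$\chi(f\cdot d)^{1/2}\le\Big[(1+o(1))\sum_k\frac{f_k^2\,\bar d_k}{2\bar P_k}\Big]^{1/2}+\frac C{NR}\Big[\sum_kf_k^2+G\sum_k(f_{k+1}-f_k)^2\Big]^{1/2}, \tag{17}$$
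where $G$ is the larger of $N$ and the maximum of $G_{kk}$ in a slightly larger bulk.

For fields $u_j=\xi(x_j)$, eqs. (8) and (12) give the companion formula
$$\|\mathcal Ku\|^2=\int\xi^2\rho+2\int\xi'^2p+\sum_j\left\|\xi'(x_j)\,\partial_jV-\tfrac12\xi''(x_j)\right\|^2. \tag{18}$$

*Rigidity of the positions:* We show that for every $\alpha>0$ and every bulk, $\|\delta x_k\|\le R^{-1+\alpha}$ for large $R$. This holds for $\alpha=1$ by eq. (6). Assume it for some $\alpha$ and all $\delta$, and put $\Delta=R^{-1+\alpha}\ln^2R$. We shall deduce it for $\alpha/2$.

By log-concavity, $|\delta x_k|\le\Delta$ throughout the bulk is overwhelming. Thus the mean number of particles is at most $k+1$ to the left of $\bar x_k-\Delta$, and at least $k-1$ to the left of $\bar x_k+\Delta$. The density bounds now give
$$cnR/N-C\Delta\le\bar x_{k+n}-\bar x_k\le CnR/N+C\Delta. \tag{19}$$
If $\gamma\to0$ and $n=o(N)$, eq. (16) sharpens this to
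$$\bar x_{k+n}-\bar x_k=(1+o(1))\,n/\rho_{TF}(\bar x_k)+O(\Delta). \tag{20}$$

Next we prove
$$G\le CNR\Delta. \tag{21}$$
Let $\xi$ be a smooth step rising from 0 to 1 on $[\bar x_k-\Delta,\bar x_k+\Delta]$. Write it as a step of width $R$ plus $O(\ln R)$ differences of steps of widths $\ell$ and $2\ell$. By eqs. (13) and (18), each piece $u$ has $\|u\|^2\le CN\ell/R$ and $\|\mathcal Ku\|^2\le CNR/\ell$. Hence $\langle u\cdot Mu\rangle\le\langle u\cdot\mathcal Ku\rangle\le CN$. The whole field $\xi(x_j)$ therefore has mean $M$-form at most $CN\ln^2R$.

This field agrees with the indicator of $\{j>k\}$ except for particles strictly between
$$z_-=\min(x_k,\bar x_k-\Delta)\quad\text{and}\quad z_+=\max(x_{k+1},\bar x_k+\Delta).$$
By eq. (5), the $M$-form of the difference is at most $2\sum'M_{jj}$, the sum being over those particles. Let $\zeta_j$ be the point of $[z_-,z_+]$ nearest to $x_j$. This field is tangent. Moreover ${\rm tr}\,M\partial\zeta\ge\sum'M_{jj}$, because the remaining terms are partial row sums of $M$ that include the diagonal entry. Using eq. (7) and $\langle X\cdot{\bf 1}\rangle=0$,
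$$\Big\langle{\sum}'M_{jj}\Big\rangle\le2\Big\|\sum_j|x_j|\Big\|\;\|z_+-z_-\|\le CNR\Delta .$$
This proves eq. (21).

Finally, let $Q_n$ be the average of $x_k,\dots,x_{k+n-1}$. Then $Q_{2n}-Q_n=f\cdot d$, where $0\le f\le1$ is supported on $2n$ gaps and has increments at most $1/2n$. Eqs. (17), (19) and (21) give $\chi\le C(n/N^2+\Delta/NR)$. By eq. (9),
$${\rm Var}(Q_{2n}-Q_n)\le C(\Delta/R^3)^{1/2}.$$
Double $n$ from 1 up to a small multiple of $N$, where ${\rm Var}\,Q_n\le C/R^2$ by eq. (6). We obtain
$$\|\delta x_k\|\le C(\ln R)(\Delta/R^3)^{1/4}\le R^{-1+\alpha/2}.$$
This completes the induction. From now on $\Delta=R^{-1+\epsilon/4}$, and eqs. (19)-(21) hold with this $\Delta$.

*Gaussian fluctuations at weak coupling:* We prove **(III)**. In this section and the next, $\rho$ and $v$ are the constants defined there. For $\tau\ge0$, introduce
$$f_k(\tau)=f\!\left(\sqrt{(k-k_x)^2/\rho^2+v^2\tau^2}\right),\qquad \xi_\tau(Rx+z)=\eta\!\left(\sqrt{z^2+v^2\tau^2}\right)\arctan\frac z{v\tau} .$$
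Put $L(\tau)=f(\tau)\cdot d$ and $u_j(\tau)=\xi_\tau(x_j)$. Both vanish for $v\tau\ge\ell_2$.

In the half plane $(z,v\tau)$, the two profiles are cut-off versions of the logarithm and the angle. Each has Dirichlet integral $\pi\Lambda+O(1)$. Their $m$-th derivatives are $O(r^{-m})$ and vanish for $r<\ell_1$, where $r$ is the distance to the origin.

Integrating $d\,{\rm Var}L/d\tau$ and using eq. (9),
$${\rm Var}\,L_x\le\frac12\int_0^\infty\left(\|\nabla L\|^2+\chi(\dot L)\right)d\tau\le(1+o(1))\frac{\pi\Lambda}{2\rho v}. \tag{22}$$
In the second step we used eq. (17) with $2\bar P_k=(1+o(1))\rho v^2$. We replaced $\bar d_k$ by $1/\rho$ using eq. (20) on blocks of length $\sqrt{\Delta\ell_1}$. The squared remainder in eq. (17) has relative size $O(R^{-2}+\Delta/R\ell_1^2)$, which tends to zero.

Now let $u=u(0)$ and $A=\sum_j[\xi_0(x_j)\partial_jV-\frac12\xi_0'(x_j)]$. Then
$$\theta_x\Psi=\frac{iA}{\pi\rho}\Psi,\qquad\nabla A=\mathcal Ku,\qquad\langle AF\rangle=\tfrac12\langle u\cdot\nabla F\rangle. \tag{23}$$
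Integrating in $\tau$ again, and using eqs. (16) and (18),
$$\langle A^2\rangle=\tfrac12\langle u\cdot\mathcal Ku\rangle\le\frac12\int_0^\infty\left(\|\dot u\|^2+\|\mathcal Ku(\tau)\|^2\right)d\tau\le(1+o(1))\frac{\pi\rho v\Lambda}2. \tag{24}$$
The first and last terms of eq. (18) are negligible here, since $\ell_2\ll v$, $\ell_1\gg1/v$ and $[\kappa]=o(NR)$.

On the other hand, $u\cdot\nabla L_x=\sum_j\xi_0(x_j)(f_{j-1}-f_j)$ is always $O(\Lambda)$. By rigidity it equals $\pi\Lambda+O(1)$ overwhelmingly. Hence ${\rm Cov}(A,L_x)=(1+o(1))\pi\Lambda/2$.

This covariance saturates the Schwarz inequality with eqs. (22) and (24). Both are therefore asymptotic equalities, which gives the two variances in **(III)**. Saturation also shows that
$$Z_x=\delta L_x\sqrt{2\rho v/\pi\Lambda}\qquad\text{and}\qquad A\sqrt{2/\pi\rho v\Lambda}$$
differ by $o(1)$ in $L^2$.

For $x\ne y$, the field $u$ built at $x$ is overwhelmingly orthogonal to $\nabla L_y$. Let $Z=aZ_x+a'Z_y$ with $a,a'$ real. Eq. (23) gives Stein's relation [14],
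$$\langle Ze^{itZ}\rangle=it(a^2+a'^2)\langle e^{itZ}\rangle+o(1),$$
locally uniformly in $t$. Solving for the characteristic function proves **(III)**. The argument allows $x$ and $y$ to vary with $R$, so it is uniform on compact sets of distinct points in $(-1,1)$.

*Removal of a particle:* Coherence between two points is small if the remaining particles reveal where one was removed. This idea is familiar from the rigidity of point processes [15].

Let $X^{(i)}$ be $X$ with its $i$-th particle removed. Let $I,J$ be intervals, and let $\Theta$ be a bounded symmetric function of $N-1$ particles. Two uses of the Schwarz inequality in the definition of $W$ give
$$\|1_IW1_J\|^2\le\Big\langle\sum_{x_i\in I}e^{-\Theta(X^{(i)})}\Big\rangle\Big\langle\sum_{x_i\in J}e^{\Theta(X^{(i)})}\Big\rangle. \tag{25}$$
Evaluate $L=f\cdot d$ on $N-1$ particles with the same coefficients. Removal merges two gaps and shifts the later labels, so
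$$L(X^{(i)})=L(X)+\sum_{k\ge i}(f_{k-1}-f_k)\,d_k. \tag{26}$$

To prove **(II)**, take $I,J$ of length $\ell_1/4$, centered at $Rx<Ry$. By rigidity and eq. (20), the following are overwhelming.

- The interval $I$ contains $(1+o(1))\rho_{TF}(Rx)|I|$ particles, all with labels in the flat central part of $f$. The same holds for $J$ at $y$.
- Removal from $I$ raises $L_x$ by $(1+o(1))\Lambda/\rho$. It changes $L_y$ by $o(\Lambda/\rho)$, because the two flanks of $f$ cancel in eq. (26).
- Removal from $J$ raises $L_y$ in the same way and leaves $L_x$ unchanged.

In units of $Z_x$, the shift tends to $\mu_x$, where
$$\mu_x^2=\lim\frac{2v\Lambda}{\pi\rho}=\frac{4(1-\epsilon)s}{\sqrt{1-x^2}} .$$
Choose $\Theta$ to be $\frac12(\mu_xZ_x-\mu_yZ_y)-\frac14(\mu_x^2-\mu_y^2)$, truncated at $\pm B$. Apply **(III)** in eq. (25), and then let $B\to\infty$. Each Gaussian average equals $e^{-(\mu_x^2+\mu_y^2)/8}$. Therefore
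$$\|1_IW1_J\|\le(1+o(1))\frac{N|I|}R\,\phi_{(1-\epsilon)s}(x)\,\phi_{(1-\epsilon)s}(y). \tag{27}$$

Partition the line into such intervals and sum. Pairs closer than $\delta R$ contribute at most $C\delta N$ to the operator norm, by eq. (13) and the Schur test. The region $|z|>(1-\delta)R$ holds a fraction of the particles that tends to zero with $\delta$, so it is negligible as well. On the remaining pairs, eq. (27) is a rank one bound. Letting $\delta,\epsilon\to0$ proves both assertions of **(II)**.

*Arbitrary finite coupling:* To prove **(I)** we may assume $\Gamma\ge1$, so that $N\le CR^2\ln R$. Define $f_k(\tau)$ and $L=L(0)$ as before, centered at any bulk label $k_0$, but now with
$$\rho=N/R,\qquad v=R,\qquad\ell_1=R^{1/2},\qquad\ell_2=R^{3/4}.$$
We need an exponential moment of $L$. We obtain it by a version of the McBryan-Spencer argument [16].

Let $|t|\le R$, $q=-t\dot f(\tau)$ and $r_\tau=\max(\ell_1,v\tau)$. For $m\le2$, the $m$-th difference of $\dot f_k$ is at most $Cv\rho^{-m}(r_\tau+|k-k_0|/\rho)^{-m-1}$. Hence
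$$\max_k|q_k|\le CR^{3/2},\qquad|w|\le CR^{3/4},\qquad|w_{k+1}-w_k|\le CR^{-3/2},$$
where $|w|$ is the Euclidean norm. In particular, eq. (1) holds.

Turn on $H_{\lambda q}$, with $0\le\lambda\le1$. Since $\chi(F)\le\|\nabla F\|^2$ along the way, the vector $\bar X$ moves by at most $|w|$. The bounds on $\bar P_k$, on its increments and on $\langle|X|^2\rangle$ are therefore unchanged. So eq. (17) holds for $H_{\lambda q}$, with $G\le CNR^2$.

At $\lambda=0$, eq. (19) gives $\sum\dot f_k^2\,\bar d_k\le Cv^2/r_\tau$. By summation by parts, the motion of $\bar X$ changes this sum by at most $Cv^2r_\tau^{-2}(\rho r_\tau)^{-1/2}|w|\le Cv^2/r_\tau^2$. Eq. (17) now gives
$$\chi_{\lambda q}(\dot L)\le\frac{CR}{Nr_\tau},\qquad\text{and directly}\qquad|\nabla L(\tau)|^2\le\frac{CR}{Nr_\tau}.$$

The second derivative in $\lambda$ of the ground state energy of $H_{\lambda q}$ is $-\chi_{\lambda q}(q\cdot d)$. With $E_0$ and $\bar d$ referring to $H$, it follows that
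$$q\cdot(d-\bar d)\le H-E_0+\frac{Ct^2R}{Nr_\tau}.$$
Take the expectation in the normalized state proportional to $e^{t\,\delta L(\tau)}\Psi$. Its energy is exactly $E_0+\frac12t^2|\nabla L(\tau)|^2$. The left side becomes $-\frac12\frac d{d\tau}\ln\langle e^{2t\,\delta L(\tau)}\rangle$. Integrating up to $\tau=\ell_2/v$,
$$\ln\langle e^{2t\,\delta L}\rangle\le\frac{Ct^2\ln R}{N}. \tag{28}$$

Let $I$ be a bulk interval of length $c_0\ell_1$, with $c_0$ small, and center $f$ on it. Let $J$ be another such interval, lying at least $C\ell_2$ to its right. By rigidity and eqs. (19) and (26), the following are overwhelming.

- Each interval holds at most $C\rho\ell_1$ particles.
- Removal from $I$ raises $L$ by at least $2D$, where $D=cR\ln R/N$.
- Removal from $J$ leaves $L$ unchanged.

Take $|t|$ to be a small multiple of $R$ in eq. (28). Since $R^2/N$ is a constant times $\sqrt\gamma$, we get ${\rm Prob}(|\delta L|\ge D)\le2e^{-2c_1\Gamma}$ for some $c_1>0$. In eq. (25), choose $\Theta=c_1\Gamma$ if $L>\bar L+D$, and $\Theta=-c_1\Gamma$ otherwise. This gives
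$$\|1_IW1_J\|\le C\rho\ell_1e^{-c_1\Gamma}.$$

There are $O(R/\ell_1)$ intervals in the bulk. Pairs closer than $C\ell_2$ contribute $O(NR^{-1/4})$, which is at most $CNe^{-c\Gamma}$ because $\gamma$ is bounded. The Schur test proves the bound in **(I)**. Finally,
$$\sqrt{N_0}\le\|1_{\mathcal B}W1_{\mathcal B}\|^{1/2}+\sqrt{\delta N},$$
so $N_0/N\to0$ when $\Gamma\to\infty$. This completes the proofs.

*Atomic gases in the quasi 1d limit:* The results concern the 1d Hamiltonian, and they distinguish two ways of making a cloud large.

If atoms are added at fixed trap frequency and coupling, then $\gamma\propto N^{-2/3}$ and $\Gamma\to0$. This is the limit of Ho and Ma. Statement **(III)** shows that their exponent is the correct leading phase variance at the center of the trap. Elsewhere it must be divided by $\sqrt{1-x^2}$.

If instead the trap is opened at fixed central density and coupling, then $\gamma$ is constant. By **(I)** the condensate fraction tends to zero, however weak the repulsion. In the classification of Ref. [7], this rules out condensation of the 1d gas in all of Region 4, and in the part of Region 3 with $\gamma\gg(\ln N)^{-2}$. When $\gamma$ is of order $(\ln N)^{-2}$, statement **(II)** rules out complete condensation. It also rules out a position-independent factor $e^{-\gamma_1}$.

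In summary, the quantum fluctuations of the trapped 1d gas are Gaussian at weak coupling, with the variance given by the local Luttinger parameter. At every finite coupling they destroy the condensate once $\sqrt\gamma\ln R$ diverges. A lower bound matching **(II)** remains to be proved.
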